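# Sharp $L^r$–$L^q$ rates for the Stokes equations with surface tension and gravity in the half space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact large-time order of the $L^r\to L^q$ norms of the solution operators for linearized viscous surface waves of infinite depth. The result covers every dimension, derivatives of every order, and all $1\le r\le q\le\infty$ except $(1,1)$ and $(\infty,\infty)$. It strictly improves the decay estimates of Saito and Shibata and supplies matching lower bounds. In particular, the semigroup is bounded on the natural $L^p$-based space only for $p=2$, and we find its exact growth rate.

## 1. Introduction and results

Let $N\ge2$, $n=N-1$, $x=(x',z)\in\mathbb R^N_+$ and $g,\sigma>0$. We study

$$
\begin{cases}
\partial_tU-\Delta U+\nabla\Theta=0,\quad \operatorname{div}U=0,& z>0,\\
\partial_tH+U_N=0,\quad \partial_zU'+\nabla'U_N=0,& z=0,\\
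\Theta-2\partial_zU_N=(g-\sigma\Delta')H,&z=0,\\
U|_{t=0}=f,\quad H|_{t=0}=d.
\end{cases}\tag{1}
$$

The solution is the one constructed in [SS1] by inverting the Laplace transform. As there, $f$ need not be solenoidal. Let $\mathcal EH$ be the harmonic extension of $H$, and put

$$
\alpha=\frac1r-\frac12,\qquad \beta=\frac12-\frac1q,\qquad \vartheta=\alpha+\beta,\qquad \gamma=\min(\alpha,\beta).
$$

### Previous results

For $1\le r\le2\le q\le\infty$ let

$$\mathfrak m=\frac{n\vartheta+\beta}2,\qquad \mathfrak n=\frac{n\vartheta}2+\min\Big\{\frac\vartheta2,\ \frac18\Big(2-\frac1q\Big)\Big\}.$$

Saito and Shibata [SS1, Theorem 1.1] proved $L^r$–$L^q$ decay of the low-frequency part of the solution, with these exponents:

- $\mathfrak m$ for $U$ and $\partial_t\mathcal EH$, if $(r,q)\ne(2,2)$;
- $\mathfrak n+k/8$ for $\nabla^kU$, $k=1,2$;
- $\mathfrak m+1/4$ for $\partial_tU$, $\nabla\Theta$ and $\nabla\mathcal EH$;
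- an additional $1/2$ for each of up to two further space derivatives of $\mathcal EH$.

Their high-frequency estimate requires $(f,d)\in L^p\times W^{2-1/p}_p$.

To my knowledge these are the best known exponents for (1), and no matching lower bounds are known. The nonlinear problem is treated in [SS2, SS3], with the heat-equation exponent $n\vartheta/2$ for $H$ in [SS2]. A two-phase analogue is in [Sa].

The dispersion relation and the Laplace-transform description of single modes are classical [La, Mi, Pr]. Dispersion has been combined with dissipation for other equations, for example in [HZ, DEL, FLX], and we use the same idea.

### New results

Assume throughout that

$$1\le r\le q\le\infty,\qquad (r,q)\ne(1,1),(\infty,\infty).$$

Choose an unknown $X\in\{H,U,\mathcal EH,\Theta\}$, a datum $Y\in\{d,f\}$ and integers $j,k\ge0$. We require $j+k\ge1$ if $X=\mathcal EH$, and $k\ge1$ if $X=\Theta$. Setting the other datum equal to zero, define

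$$\mathcal N(t)=\sup_{0\ne Y\in C_c^\infty}\frac{\|\partial_t^j\nabla^kX(t)\|_q}{\|Y\|_r}.$$

We call this the case $X\leftarrow Y$. Put

$$s=n\vartheta+k+\frac j2+s_*,\qquad m=j+m_*,$$

with $(s_*,m_*)$ given by the following table.

| $X$ | $Y=d$ | $Y=f$ |
|---|---|---|
| $H$ | $(0,\,2)$ | $(\alpha,\,1)$ |
| $U$ | $(\beta,\,1)$ | $(\alpha+\beta,\,0)$ |
| $\mathcal EH$ | $(-1/q,\,2)$ | $(\alpha-1/q,\,1)$ |
| $\Theta$ | $(-1/q,\,4)$ | $(\alpha-1/q,\,3)$ |

Let $\kappa=(k-1-1/q)_+$ if $X=U$, and $\kappa=0$ otherwise. Finally, set

$$
E=\min\Big\{\frac s2+\frac{3n\gamma}4-\frac{3\kappa}8,\quad \frac s2+\frac{3m}4,\quad 2s\Big\}.\tag{2}
$$

**Theorem 1.** There are $c,C,t_0>0$ such that

$$\mathcal N(t)\le Ct^{-E}\quad(t\ge1),\qquad \mathcal N(t)\ge ct^{-E}\quad(t\ge t_0),$$

except in the following cases, all with $N=2$ and $k=0$:

- $(r,q)=(1,6/5)$, for $U\leftarrow d$ with $j=0$ and for $\mathcal EH\leftarrow d$ with $j=1$;
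- $(r,q)=(6,\infty)$, for $H\leftarrow f$ with $j=0$.

In these cases $E=-1/3$, and both bounds hold with $t^{1/3}(\log(2+t))^{5/6}$ in place of $t^{-E}$. All lower bounds remain true if $f$ is required to be divergence free.

The theorem concerns the whole solution. By density it applies to data that are merely in $L^r$.

The first entry of (2) comes from gravity waves of frequency $t^{-1/2}$: the term $3n\gamma/4$ measures their dispersion, and $3\kappa/8$ is the cost of their boundary layer. The second entry comes from the non-oscillating part of the solution. The third comes from waves of frequency $t^{-2}$.

If $r<2<q$, every exponent of [SS1] listed above is strictly improved. The exponents for $\nabla U$ and $\nabla^2U$ are strictly improved for all $r\le2\le q$. Here are two examples, with both data present.

| | $U$ | $\nabla U$ | $\nabla^2U$ | $\partial_tU,\nabla\Theta,\nabla\mathcal EH$ | $\partial_t\mathcal EH$ |
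|---|---|---|---|---|---|
| $L^1\to L^\infty$, $N=3$: [SS1] | 5/4 | 11/8 | 3/2 | 3/2 | 5/4 |
| sharp exponent | 3/2 | 2 | 5/2 | 9/4 | 2 |
| $L^2\to L^2$: [SS1] | – | 1/8 | 1/4 | 1/4 | – |
| sharp exponent | 0 | 1/2 | 13/16 | 1/4 | 0 |

Let $J_p$ be the space of divergence-free fields in $L^p(\mathbb R^N_+)$. Let $\mathcal S(t):(f,d)\mapsto(U,H)$ be the semigroup of [SS1] on $X_p=J_p\times W_p^{2-1/p}(\mathbb R^n)$.

**Corollary 2.** For $1<p<\infty$ and large $t$,

$$\|\mathcal S(t)\|_{\mathcal L(X_p)}\asymp t^{\max\{2,\,(3N-1)/4\}\,|1/p-1/2|}.$$

**Corollary 3.** Let $N\in\{2,3\}$, $f,d\in L^1$, $1<q\le\infty$ and $E=n\big(\frac78-\frac5{4q}\big)$. Put $G_t=\mathcal F^{-1}[\cos(t\sqrt{g|\xi|})e^{-2t|\xi|^2}]$. As $t\to\infty$,

$$\|G_t\|_q\asymp t^{-E},\qquad \Big\|H(t)-\Big(\int d\Big)G_t\Big\|_q=o(t^{-E}).$$

In particular, if $\int d\neq0$, then $\|H(t)\|_\infty\asymp t^{-7/8}$ for $N=2$ and $\|H(t)\|_\infty\asymp t^{-7/4}$ for $N=3$.

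Constants may depend on $N,g,\sigma,r,q,j,k$. We allow complex data, which changes operator norms by at most a fixed factor.

## 2. A rank-one formula

We compare (1) with the free-slip Stokes flow. Let $f^\sharp$ extend $f'$ evenly and $f_N$ oddly across $z=0$. With $\mathbb P$ the Leray projection on $\mathbb R^N$, set

$$W(t)=e^{t\Delta}\mathbb Pf^\sharp\big|_{z>0}.$$

There is an exponent in $[r,q]\cap(1,\infty)$, and $\mathbb P$ is bounded on that Lebesgue space. Writing $e^{t\Delta}\mathbb P=e^{t\Delta/2}\mathbb Pe^{t\Delta/2}$ gives

$$\|\partial_t^j\nabla^kW(t)\|_q\lesssim t^{-N\vartheta/2-k/2-j}\|f\|_r.\tag{3}$$

A hat denotes the Fourier transform in $x'$, with dual variable $\xi\ne0$. Put $A=|\xi|$ and $\Omega^2=gA+\sigma A^3$. For $\lambda\notin(-\infty,-A^2]$ let $B=\sqrt{\lambda+A^2}$ with $\operatorname{Re}B>0$, and define

$$
Q=\lambda+\frac{4A^2B}{A+B},\qquad L=\lambda Q+\Omega^2=(B^2+A^2)^2-4A^3B+\Omega^2 .
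$$

Note that $|B/(A+B)|\le1$. Define also

$$
\rho(z)=e^{-Az}-2A^2\,\frac{e^{-Bz}-e^{-Az}}\lambda,\qquad
\Phi(\xi,z)=-\Big(\frac{i\xi}{A^2}\partial_z\rho,\ \rho\Big),\qquad
\varpi=-\frac{\lambda+2A^2}Ae^{-Az}.
$$

The singularity at $\lambda=0$ is removable, and

$$
\rho=e^{-Az}+\frac{2A^2z}{A+B}\int_0^1e^{-(\eta B+(1-\eta)A)z}d\eta,\qquad
\partial_z\rho=-A\rho+\frac{2A^2}{A+B}e^{-Bz}.\tag{4}
$$

The field $\Phi$ is $(1+2A^2/\lambda)(i\xi/A,-1)e^{-Az}$ plus a multiple of $e^{-Bz}$. Hence, with $\nabla=(i\xi,\partial_z)$,

$$(\lambda-\Delta)\Phi+\nabla\varpi=0,\qquad \operatorname{div}\Phi=0.$$

Using $\rho(0)=1$, $\partial_z^2\rho(0)=-A^2$ and (4), we find at $z=0$

$$\Phi_N=-1,\qquad \partial_z\Phi'+i\xi\Phi_N=0,\qquad \varpi-2\partial_z\Phi_N=-Q/A.\tag{5}$$

Let $v=(\lambda-\Delta)^{-1}\mathbb Pf^\sharp$ and $\nabla p_0=(I-\mathbb P)f^\sharp$. By parity, $v_N=0$ and $\partial_zv'=0$ at $z=0$. Pair the equation for $\hat v$ bilinearly with $\Phi(-\xi,\cdot)$. Green's identity for the Stokes system and (5) give

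$$(\hat p_0-2\partial_z\hat v_N)\big|_{z=0}=\int_0^\infty\Phi(-\xi,y)\cdot\hat f(\xi,y)\,dy=:F/A.$$

We seek the Laplace transform $(u,\theta,h)$ of $(U,\Theta,H)$ in the form $\hat u=\hat v+\zeta\Phi$, $\hat\theta=\hat p_0+\zeta\varpi$. The two remaining boundary conditions are $\lambda\hat h-\zeta=\hat d$ and $F-\zeta Q=\Omega^2\hat h$. Thus

$$\hat h=\frac{Q\hat d+F}L,\qquad \zeta=\frac{\lambda F-\Omega^2\hat d}L.$$

By uniqueness for the resolvent problem, this is the solution of [SS1, §3].

Let $\Gamma(\lambda_0)=\{\lambda_0+\eta e^{\pm3\pi i/4}:\eta\ge0\}$, oriented upwards. We invert the Laplace transform along $\Gamma(\lambda_0)$ with $\lambda_0$ large. The term $v$ gives $W$. Polynomials in $\lambda$, including $\hat p_0$, give zero.

**In the case $U\leftarrow f$ we subtract $W$ until further notice.** For $|\mu|=k$, the operator $Y\mapsto\partial_t^j\partial_x^\mu X$ then has the kernel

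$$
K(\xi,z,y)=\frac1{2\pi i}\int_{\Gamma(\lambda_0)}e^{\lambda t}\,\frac PL\,\partial^\mu\mathcal O(z)\otimes\mathcal I(y)\,d\lambda,\tag{6}
$$

where $\partial^\mu=(i\xi)^{\mu'}\partial_z^{\mu_N}$ and the profiles are as follows.

- $\mathcal O=\Phi(\xi,z)$ for $U$, and $\mathcal O=e^{-Az}$ for $\mathcal EH$ and $\Theta$. For $H$, $\mathcal O=1$ and $z$ is absent.
- $\mathcal I=\Phi(-\xi,y)$ for $f$. For $d$, $\mathcal I=1$ and $y$ is absent.

The next table lists $P$, together with two exponents that will describe its size.

| case | $P$ | $(a,l)$ |
|---|---|---|
| $H,\mathcal EH\leftarrow d$ | $\lambda^jQ$ | $(0,\,j+1)$ |
| $H,\mathcal EH\leftarrow f$ | $\lambda^jA$ | $(1,\,j)$ |
| $U\leftarrow d$ | $-\lambda^j\Omega^2$ | $(1,\,j)$ |
| $U\leftarrow f$ | $\lambda^{j+1}A$ | $(1,\,j+1)$ |
| $\Theta\leftarrow d$ | $-\lambda^{j+1}(\lambda+2A^2)Q/A$ | $(-1,\,j+3)$ |
| $\Theta\leftarrow f$ | $-\lambda^{j+1}(\lambda+2A^2)$ | $(0,\,j+2)$ |

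For $\Theta\leftarrow d$ we used $\Omega^2/L=1-\lambda Q/L$ and dropped a polynomial.

Put $\iota=\frac1q\mathbf 1_{X\ne H}+\frac1{r'}\mathbf 1_{Y=f}$, where a prime on an exponent denotes its conjugate. Comparison with the table in §1 gives

$$s=n\vartheta+k-\iota+a+\frac{l-1}2.\tag{7}$$

Also $l+1=m$, except for $U\leftarrow f$, where $l+1=m+2$. We write $s'=s-3\kappa/4$.

## 3. Multiplier estimates

For $\delta>0$ put

$$\tau=t\delta^{1/2},\qquad \omega(\xi)=\sqrt{g|\xi|}.$$

We write $M\prec R$ if $|\partial_\xi^\nu M|\le C_\nu R\,\delta^{-|\nu|}$ on $\delta/2\le A\le2\delta$ for every $\nu$, uniformly in $\delta,t,\lambda,z,y$. These bounds multiply. If $M\prec R$, the chain rule gives:

- $1/M\prec1/R$, provided $|M|\gtrsim R$;
- $e^{-Mz}\prec e^{-cRz}$, provided $\operatorname{Re}M\gtrsim R$.

For $\psi\in C_c^\infty(\{1/2<|\xi|<2\})$ let $\psi_\delta=\psi(\cdot/\delta)$. Fix such a function $\chi$ with $\sum_{\delta\in2^{\mathbb Z}}\chi_\delta=1$ on $\xi\neq0$. Sums over $\delta$ are dyadic.

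**Lemma 4.** Let $M\prec R$. Then $\|\psi_\delta(D)M(D)\|_{r\to q}\lesssim R\delta^{n\vartheta}$. If $\tau\ge1$, the kernel $\mathsf k=\mathcal F^{-1}[\psi_\delta Me^{\pm it\omega}]$ satisfies

$$\|\mathsf k\|_p\lesssim R\delta^{n/p'}\tau^{n(1/p-1/2)}\quad(1\le p\le\infty),\qquad \int_{|x'|\ge C\tau/\delta}|\mathsf k|\lesssim R,\tag{8}$$

and convolution with $\mathsf k$ has $L^r\to L^q$ norm $\lesssim R\delta^{n\vartheta}\tau^{-n\gamma}$. Only finitely many derivatives of $M$ are used.

*Proof.* Rescale to $R=\delta=1$. The first claim is Young's inequality.

The Hessian of $|\xi|^{1/2}$ is nondegenerate. Stationary phase [St, Ch. VIII] and integration by parts therefore give $|\mathsf k|\lesssim\tau^{-n/2}$ everywhere, and $|\mathsf k|\lesssim|x'|^{-n-1}$ for $|x'|\ge C\tau$. This proves (8).

The operator bound follows at $(r,q)=(1,\infty),(1,1),(\infty,\infty)$. At $(2,2)$ it follows from Plancherel's theorem. Now apply Riesz–Thorin on each of the two triangles in the $(1/r,1/q)$-plane on which $\gamma$ is affine. ∎

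By the inequalities of Minkowski and Hölder, a kernel $\prec R_1(z)R_2(y)$ obeys the same operator bounds with $R=\|R_1\|_q\|R_2\|_{r'}$.

**Lemma 5.** Let $\lambda$ be constant or a function of $\xi$. Suppose that, for some $b$,

$$B\prec b,\qquad \operatorname{Re}B\gtrsim b,\qquad b\gtrsim\delta.\tag{9}$$

Then $\Phi\prec e^{-c\delta z}$ and

$$\partial^\mu\Phi\prec\delta^ke^{-c\delta z}+\delta b^{k-1}e^{-cbz}\qquad(|\mu|=k).\tag{10}$$

Consequently $\partial^\mu\mathcal O\otimes\mathcal I\prec R_1(z)R_2(y)$ with

$$\|R_1\|_q\|R_2\|_{r'}\lesssim\delta^{k-\iota}(b/\delta)^\kappa.\tag{11}$$

Moreover $\lambda,Q\prec b^2$, and $P\prec\delta^ab^{2l}$ if $\delta\le1$.

*Proof.* We have $(A+B)^{-1}\prec b^{-1}$, so the first identity of (4) gives $\rho\prec e^{-c\delta z}$. The second gives, by induction,

$$\partial_z^i\rho\prec\delta^ie^{-c\delta z}+\delta^2b^{i-2}e^{-cbz}\qquad(i\ge1).$$

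This proves the bounds on $\Phi$. The $L^q_z$ norm of the right side of (10) is $\lesssim\delta^{k-1/q}\big(1+(b/\delta)^{k-1-1/q}\big)$, which gives (11). The last assertions follow from $\lambda=B^2-A^2$. ∎

For constant $\lambda$, (9) holds whenever $|\arg B^2|\le3\pi/4$ and $|B|\asymp b\gtrsim\delta$.

The next lemma is needed only in borderline cases. It is an endpoint estimate of the type found in [FS, RS].

**Lemma 6.** Let $T_\delta=\chi_\delta(D)e^{\pm it\omega(D)}$ and $1<r\le q<2$. Uniformly in $t$,

$$\sum_{\tau\ge1}\big(\delta^{-n\vartheta}\tau^{n\beta}\|T_\delta d\|_q\big)^q\lesssim\|d\|_r^q.$$

*Proof.* For $r<q$, combine the bound $\|T_\delta d\|_q\lesssim\tau^{-n\beta}\|\chi_\delta(D)d\|_q$ from Lemma 4 with the embedding $L^r\subset\dot B^{-n\vartheta}_{q,q}$ [Ja].

For $r=q$, consider the map $d\mapsto(\tau^{n/2}T_\delta d)_\delta$, and give the $\delta$-th copy of $\mathbb R^n$ the measure $\tau^{-n}dx'$. The claim is that this map is bounded into $L^q$. It is bounded $L^2\to L^2$ by Plancherel's theorem. By interpolation between the Hardy space $H^1$ and $L^2$ [FS], it suffices to bound it $H^1\to L^1$.

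Let $\mathfrak a$ have mean zero, be supported in a ball of radius $\varrho$, and satisfy $|\mathfrak a|\le\varrho^{-n}$. Applying (8) to the gradient of the kernel gives $\|T_\delta\mathfrak a\|_1\lesssim\delta\varrho\,\tau^{n/2}$. Alternatively, use Cauchy–Schwarz on the concentric ball of radius $\varrho+C\tau/\delta$, and (8) outside it. This gives $\|T_\delta\mathfrak a\|_1\lesssim1+(\tau/(\delta\varrho))^{n/2}$. Hence

$$\sum_{\tau\ge1}\tau^{-n/2}\|T_\delta\mathfrak a\|_1\lesssim\sum_{\delta\varrho\le1}\delta\varrho+\sum_{\delta\varrho>1}(\delta\varrho)^{-n/2}+\sum_{\tau\ge1}\tau^{-n/2}\lesssim1.\qquad∎$$

## 4. Estimates of the frequency blocks

Let $t\ge1$. The *block* at frequency $\delta$ is the operator with kernel $\chi_\delta K$. We fix a small $\delta_0$ and a large $\tau_0$ in §4.1.

### 4.1. The main range: $\delta\le\delta_0$, $\tau\ge\tau_0$

Put $\epsilon=A^{1/4}$ and $B=\epsilon Z$. The equation $L=0$ becomes

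$$(Z^2+\epsilon^6)^2-4\epsilon^9Z+g+\sigma\epsilon^8=0.$$

Its four roots are simple at $\epsilon=0$, hence analytic in $\epsilon$ nearby. Exactly two have positive real part, namely those near $g^{1/4}e^{\pm i\pi/4}$. So for small $A$, $L$ has exactly two zeros $\lambda_\pm$ in the cut plane. They satisfy (9) with $b=\delta^{1/4}$.

From $(\lambda_\pm+2A^2)^2=-\Omega^2+4A^3B$ we obtain

$$\lambda_\pm\mp i\omega+2A^2\prec\delta^{5/2}.\tag{12}$$

Thus $e^{t(\lambda_\pm\mp i\omega)}\prec e^{-c\delta^2t}$. At these zeros, $\partial_\lambda L=2(\lambda+2A^2)-2A^3/B$ has reciprocal $\prec\delta^{-1/2}$.

Move the contour to $\Gamma(\lambda_1)$, where $\lambda_1=1/t-\delta^2/8$. We have $\lambda_1+A^2\ge1/t+\delta^2/8$, so the cut is not crossed. On the new contour (9) holds with $b^2=1/t+\delta^2+\eta$.

Moreover $|\lambda_1|\le\varepsilon\delta^{1/2}$, where $\varepsilon=\tau_0^{-1}+\delta_0^{3/2}$. On $\Gamma(\lambda_1)$ we therefore have

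$$L=\mp i\eta^2+\Omega^2+O\big(\varepsilon(\eta^2+\delta)\big).$$

Fix $\delta_0$ and $\tau_0$ so that $\varepsilon$ is small. Then $|L|\gtrsim\eta^2+\delta$. Since also $L\prec\eta^2+\delta$, we get $1/L\prec1/\delta$. By (12), $\arg(\lambda_\pm-\lambda_1)$ is close to $\pm\pi/2$, so both poles are crossed. Hence

$$K=e^{it\omega}K_++e^{-it\omega}K_-+K_0,\tag{13}$$

where $K_0$ is the integral (6) over $\Gamma(\lambda_1)$, and

$$K_\pm=e^{t(\lambda_\pm\mp i\omega)}\Big[\frac P{\partial_\lambda L}\,\partial^\mu\mathcal O\otimes\mathcal I\Big]_{\lambda=\lambda_\pm}.$$

By Lemmas 4 and 5 and (7), the residue terms of the block have norm

$$\lesssim\delta^{n\vartheta}\tau^{-n\gamma}\,\delta^{a+(l-1)/2}\,\delta^{k-\iota-3\kappa/4}e^{-c\delta^2t}=\delta^{s'}\tau^{-n\gamma}e^{-c\delta^2t}.\tag{14}$$

The term $K_0$ contributes

$$\lesssim\delta^{n\vartheta+k-\iota+a-1-\kappa}\int_0^\infty e^{-\delta^2t/8-\eta t/\sqrt2}\,b^{2l+\kappa}\,d\eta\lesssim\delta^{s'}\tau^{-l-1-\kappa/2}e^{-c\delta^2t}.\tag{15}$$

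These arguments do not require $\delta$ to be dyadic.

### 4.2. Very low frequencies: $\delta\le\delta_0$, $\tau<\tau_0$

We claim that the sum of these blocks has norm $\lesssim t^{-2s'}$.

Use the contour $\Gamma(C_0/t)$ with $C_0$ large. On it and to its right, $|\lambda|\ge C_0/(\sqrt2\,t)$. Since $\Omega+A^2\lesssim1/t$, it follows that $|L|\ge|\lambda|^2/2$ there. On the contour, (9) holds with $b^2=1/t+\eta$, and $1/L\prec b^{-4}$.

For $\Theta\leftarrow d$, and for $\mathcal EH\leftarrow d$ with $j\ge1$, replace the factor $\lambda Q$ in $P$ by $-\Omega^2$. This changes the integrand by $e^{\lambda t}$ times a polynomial, so $K$ is unchanged. It replaces $(a,l)$ by $(a+1,l-2)$, which preserves (7). We use the modified values in this subsection only.

Lemmas 4 and 5 bound the block by

$$C\delta^{s_0}t^{1-l-\kappa/2},\qquad s_0=n\vartheta+k-\iota+a-\kappa .$$

The values of $s_0$ are as follows.

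| $X$ | $Y=d$ | $Y=f$ |
|---|---|---|
| $H$ | $n\vartheta+k$ | $n\vartheta+k+1/r$ |
| $U$ | $n\vartheta+1+\min(k-1/q,1)$ | $n\vartheta+1/r+\min(k-1/q,1)$ |
| $\mathcal EH$ | $n\vartheta+k-1/q+\mathbf 1_{j\ge1}$ | $N\vartheta+k$ |
| $\Theta$ | $n\vartheta+k-1/q$ | $N\vartheta+k-1$ |

If $s_0>0$, summation over $\delta\lesssim t^{-2}$ gives $t^{-2s_0+1-l-\kappa/2}=t^{-2s'}$, as claimed.

Since $q>1$ and $r<\infty$, the only other possibility is $s_0=0$ with $1<r=q<\infty$ and $\kappa=0$. Then $1-l=-2s'$, and there are two situations.

- The case is $H\leftarrow d$ with $k=0$. Then $K\prec t^{1-l}$ on every block, and Mikhlin's theorem proves the claim.
- We have $Y=f$, $X\ne H$ and $a+k=1$, with $k=0$ if $X=U$. Then $K\prec t^{1-l}\delta e^{-c\delta(z+y)}$, so $K\prec t^{1-l}/(z+y)$ on every block. Apply Mikhlin's theorem in $x'$, and then Hilbert's inequality on $L^q(0,\infty)$.

### 4.3. High frequencies: $\delta>\delta_0$

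Here $\Omega^2\asymp A^3$, because $\sigma>0$. If $c_1$ is small and $|\lambda|\le c_1A$, then

$$|L|\ge\Omega^2-c_1^2A^2-4c_1A^3\ge\Omega^2/2.$$

Now let $|\lambda|\ge c_1A$ and $\operatorname{Re}\lambda\ge-c_2A$, with $c_2\le\delta_0/4$. Then $\operatorname{Re}B^2\ge A^2/2$, so $\operatorname{Re}B\ge A/\sqrt2$ and

$$\operatorname{Re}\frac B{A+B}\ge1-\frac A{|A+B|}\ge\frac25.$$

For sufficiently small $c_2$ it follows that

$$\operatorname{Re}\frac L\lambda=\Big(1+\frac{\Omega^2}{|\lambda|^2}\Big)\operatorname{Re}\lambda+4A^2\operatorname{Re}\frac B{A+B}\ge A^2.$$

Finally, $|L|\ge|\lambda|^2/2$ for $|\lambda|\ge C_1\delta^2$, if $C_1$ is large.

We may thus deform the contour to the segment $\operatorname{Re}\lambda=-c_2\delta/2$, $|\operatorname{Im}\lambda|\le C_1\delta^2$, continued by rays in the directions $e^{\pm3\pi i/4}$. On this contour (9) holds with $b^2=\delta^2+|\lambda|$. Also $|L|\gtrsim1$ and $L\prec b^4$. Any fixed number of scaled derivatives of $P/L$ is therefore bounded by a power of $b$. The block has norm

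$$\lesssim\int e^{t\operatorname{Re}\lambda}b^C|d\lambda|\lesssim\delta^{C'}e^{-c\delta t}.$$

These blocks sum to $O(e^{-ct})$.

## 5. The upper bounds

Let $E_1,E_2,E_3$ be the three entries of (2), and put $w=s'-n\gamma/2$. Then

$$E_1=\frac{s'}2+\frac{3n\gamma}4,\qquad 2s'-E_1=\frac{3w}2.\tag{16}$$

For $U\leftarrow f$, the right side of (3) is $t^{-E_2}\|f\|_r$. So in every case it suffices to sum the blocks.

**The case $w>0$.** Let $m_1=\min(n\gamma,\ l+1+\kappa/2)$. Since $s'-m_1/2\ge w>0$, estimates (14) and (15) sum to at most

$$C\sum_\delta\delta^{s'}\tau^{-m_1}e^{-c\delta^2t}\lesssim t^{-s'/2-3m_1/4}\le t^{-E_1}+t^{-s/2-3(l+1)/4}\lesssim t^{-E}.$$

The very low frequencies contribute $Ct^{-2s'}\le Ct^{-E_1}$, by (16).

**When is $w\le0$?** Write $s'=n\vartheta+s_1+s_2$, where

$$s_1=\alpha\mathbf 1_{Y=f}+\beta\mathbf 1_{X\ne H},\qquad s_2=k+\frac j2-\frac{3\kappa}4-\frac12\mathbf 1_{X\in\{\mathcal EH,\Theta\}}.$$

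Either $s_2\ge1/2$, or $s_2=\kappa=0$. Either $s_1\ge0$, or $s_1=\gamma\in(-1/2,0)$. Also $\gamma\le\vartheta/2$. Hence $w\le0$ forces $s_2=\kappa=0$ and one of the following:

1. $r=q=2$ and $s=0$.
2. $q<2$, and the operator is $d\mapsto U$ or $d\mapsto\partial_t\mathcal EH$.
3. $r>2$, and the operator is $f\mapsto H$.

In all three cases $E=2s$, so §4.2 gives the required bound for the very low frequencies.

In case 1 the main blocks are uniformly bounded. So is their sum, by Plancherel's theorem.

In case 3 we pass to the transpose, which maps $L^{q'}(\mathbb R^n)$ to $L^{r'}(\mathbb R^N_+)$. Its kernel is that of $d\mapsto U$, with $P=A$ in place of $-\Omega^2$. The arguments for case 2, here and in §6.3, use only $P\prec\delta$ and $|P|\asymp\delta$ for that operator. They therefore cover case 3.

In case 2 we have $\gamma=\beta<0$ and

$$w=n\vartheta+(n/2-1)|\beta|.$$

Since $w\le0$, we have $s<0$. The bounds (15) are at most $Ct^{-2s}\tau^{2s-l-1}$, and they sum to $O(t^{-2s})$. The bounds (14) are at most $Ct^{-2s}\tau^{2w}$, which settles $w<0$.

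It remains to treat the residue terms when $w=0$. In case 2, $K_\pm\prec\delta^{1/2}e^{-c\delta z}e^{-c\delta^2t}$. Young's inequality for sequences, applied on dyadic intervals in $z$, gives

$$\Big\|\sum_\delta\delta^{1/q}e^{-c\delta z}c_\delta\Big\|_{L^q_z}\lesssim\|(c_\delta)\|_{\ell^q}.$$

Since $w=0$, we have $\delta^\beta=t^{-2s}\delta^{-n\vartheta}\tau^{n\beta}$. The residue terms of each sign therefore sum to a function whose $L^q$ norm is at most

$$Ct^{-2s}\Big(\sum_{\tau\ge\tau_0}\big(e^{-c\delta^2t}\delta^{-n\vartheta}\tau^{n\beta}\|T_\delta d\|_q\big)^q\Big)^{1/q}.$$

If $r>1$, Lemma 6 bounds this by $Ct^{-2s}\|d\|_r$. If $r=1$, then $w=0$ forces $n=1$, $q=6/5$ and $s=-1/6$. Applying Lemma 4 to each term gives $Ct^{1/3}(\log(2+t))^{5/6}\|d\|_1$.

This proves the upper bounds of Theorem 1. The operators and their block formulas now extend to $L^r$ by density.

## 6. The lower bounds

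From now on $U$ is again the full velocity, and $t$ is large. Let $\psi\ge0$ be a nonzero smooth function with compact support in $\{1/2<|\xi|<2,\ \xi_1>1/2\}$.

### 6.1. The waves

**Lemma 7.** Let $M=e^{it\omega}M_++e^{-it\omega}M_-+M_0$, where $M_\pm,M_0\prec R$ and $|M_+|\gtrsim R$ on $\operatorname{supp}\psi_\delta$. Put $\hat d_0=\psi_\delta$ and $\hat d_1=\psi_\delta e^{-it\omega}$. There is $\tau_1\ge\tau_0$ such that, for $\tau\ge\tau_1$,

$$\|M(D)d_0\|_q\gtrsim R\delta^{n\vartheta}\tau^{-n\beta}\|d_0\|_r,\qquad \|M(D)d_1\|_q\gtrsim R\delta^{n\vartheta}\tau^{-n\alpha}\|d_1\|_r.$$

*Proof.* Pair these functions with $\varphi_0$ and $\varphi_1$ respectively, where $\hat\varphi_0=\psi_\delta e^{it\omega}M_+/R$ and $\hat\varphi_1=\psi_\delta M_+/R$. Up to a constant, both pairings equal

$$R^{-1}\int\psi_\delta^2\big(|M_+|^2+e^{-2it\omega}M_-\overline{M_+}+e^{-it\omega}M_0\overline{M_+}\big)\,d\xi.$$

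The first term is $\gtrsim R\delta^n$. The others are $O(R\delta^n/\tau)$, by one integration by parts. By scaling and (8),

$$\|d_0\|_r\|\varphi_0\|_{q'}\lesssim\delta^{n-n\vartheta}\tau^{n\beta},\qquad \|d_1\|_r\|\varphi_1\|_{q'}\lesssim\delta^{n-n\vartheta}\tau^{n\alpha}.$$

Hölder's inequality finishes the proof. ∎

Let $d_*=d_0$ if $\gamma=\beta$, and $d_*=d_1$ otherwise. For $Y=d$ take the datum $d_*$.

For $Y=f$ take $f=\nabla\phi$ with $\hat\phi=A^{-1}e^{-Ay}\hat d_*$. This field is divergence free, and $\|f\|_r\lesssim\delta^{-1/r}\|d_*\|_r$. Its extension $f^\sharp$ is a gradient, so $W=0$. Integration by parts and (5) give

$$\int_0^\infty\Phi(-\xi,y)\cdot\hat f\,dy=\hat d_*/A.$$

Set $R_0=\delta^{a+(l-1)/2-\mathbf 1_{Y=f}}$. By (12), for $\delta\le t^{-1/2}$,

$$|e^{t\lambda_+}|\asymp1,\qquad |P/\partial_\lambda L|_{\lambda=\lambda_+}\asymp\delta^{a+(l-1)/2}.$$

We apply Lemma 7 to (13) at each fixed height $z$.

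*Suppose $\kappa=0$.* Let $\tau_1^2t^{-2}\le\delta\le t^{-1/2}$. Use the derivative $\partial_1^k$, and the component $U_N$ if $X=U$. Take $z\in I_\delta=(1/(2\delta),1/\delta)$. At $\lambda_+$ we have $\rho=e^{-Az}+O(\delta^{3/2})$, so the chosen component of $\mathcal O$ has modulus $\asymp1$. The contour term is $\prec R_0\delta^k\tau^{-l-1}$, by the integration in (15). So Lemma 7 applies with $R=R_0\delta^k$.

*Suppose $\kappa>0$.* Then $X=U$ and $k\ge2$. Let $\delta=t^{-1/2}$, use $\partial_z^kU_1$, and take $z\in I_\delta=(0,\delta^{-1/4})$. At $\lambda_+$,

$$\partial_z^k\Phi_1=2i\xi_1\lambda^{-1}(-B)^{k+1}e^{-Bz}+O(\delta^k).$$

On $\operatorname{supp}\psi_\delta$ this has modulus $\asymp\delta^{1+(k-1)/4}$. By (10), the residue amplitudes are $\prec R_0\delta^{1+(k-1)/4}$, and the contour term is again $\prec R_0\delta^k\tau^{-l-1}$. So Lemma 7 applies with $R=R_0\delta^{1+(k-1)/4}$.

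In both cases, take the $L^q$ norm over $z\in I_\delta$ (unless $X=H$) and use (7). The result is

$$\mathcal N(t)\gtrsim\delta^{s'}\tau^{-n\gamma}.\tag{17}$$

The choice $\delta=t^{-1/2}$ gives $\mathcal N(t)\gtrsim t^{-E_1}$. If $\kappa=0$, the choice $\delta=\tau_1^2t^{-2}$ gives $\mathcal N(t)\gtrsim t^{-E_3}$. If $\kappa>0$, then $w>0$, so $E_3>E_1$ by (16) and this second bound is not needed.

### 6.2. The non-oscillating part

Let $\delta=t^{-1/2}$. We prove $\mathcal N(t)\gtrsim t^{-E_2}$.

**The case $U\leftarrow f$.** Let $\hat\phi(\xi,z)$ be $\psi(\xi)$ times a nonzero function in $C_c^\infty(0,1)$. Put $f_0=(\partial_z\phi,0,\dots,0,-\partial_1\phi)$ and $f(x)=f_0(\delta x',\delta z-z_0)$. Keep $t$ fixed and let $z_0\to\infty$.

Then $\partial_t^j\nabla^k(U-W)\to0$ in $L^q$, because $\mathcal I\prec e^{-c\delta y}$. Also $W=e^{t\Delta}f^\sharp$. After translating back, $W$ converges locally, with all derivatives, to $e^{t\Delta}[f_0(\delta\,\cdot)]$. By Fatou's lemma and scaling,

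$$\mathcal N(t)\gtrsim t^{-N\vartheta/2-k/2-j}=t^{-E_2}.$$

**The other cases.** Use the derivative $\partial_1^k$ and the first component of $U$ or $f$. In $K_0$ replace $(\xi,\lambda,z,y)$ by $(\delta\xi,\delta^2\lambda,z/\delta,y/\delta)$. The contour becomes $\Gamma(7/8)$, and $\Phi$ is unchanged. The function $L/\delta$ becomes $gA+\sigma\delta^2A^3+\delta^3\lambda Q$. This tends to $gA$, and by §4.1 it is bounded away from zero. Dominated convergence gives, locally uniformly,

$$\delta^{-(a+k+2l+1)}K_0(\delta\xi,z/\delta,y/\delta)\longrightarrow K_*=\frac{(i\xi_1)^k}{2\pi i\,gA}\int_{\Gamma(7/8)}e^\lambda P_*\,\mathcal O\,\mathcal I\,d\lambda,$$

where $P_*$ is $P$ with $\Omega^2$ replaced by $gA$.

We check that the continuous function $K_*$ does not vanish identically at $z=y=0$. We have

$$\Phi_1(\xi,0)=\frac{i\xi_1}A\Big(1-\frac{2A}{A+B}\Big),\qquad Q=\lambda+4A^2-\frac{4A^3}{A+B}.$$

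Exactly one factor of these two types occurs in each case. So, modulo a polynomial in $\lambda$, the product $P_*\mathcal O\mathcal I$ is a nonzero multiple of $\Pi(\lambda)/(A+B)$ when $\xi_1\neq0$. Here $\Pi=\lambda^j$ for $X\ne\Theta$, and $\Pi=\lambda^{j+1}(\lambda+2A^2)$ for $X=\Theta$. Collapsing the contour onto the cut gives

$$\frac1{2\pi i}\int\frac{e^\lambda\Pi(\lambda)}{A+B}\,d\lambda=\frac{e^{-A^2}}\pi\int_0^\infty e^{-\eta}\,\Pi(-A^2-\eta)\frac{\sqrt\eta}{A^2+\eta}\,d\eta.$$

For $X\ne\Theta$ the last integrand has constant sign. For $X=\Theta$ the last integral is

$$\pm\int_0^\infty e^{-\eta}(A^2+\eta)^j(A^2-\eta)\sqrt\eta\,d\eta,$$

a polynomial in $A$ with nonzero leading coefficient.

We can therefore choose $\psi$ with small support, and $\varepsilon>0$, such that $\psi^2K_*$ has nonzero integral over $\xi$ and $0<z,y<\varepsilon$. Absent variables are omitted here and below.

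Take the datum with Fourier transform $\psi_\delta\mathbf 1_{y<\varepsilon/\delta}$. Pair the output with the function whose Fourier transform is $\psi_\delta\mathbf 1_{z<\varepsilon/\delta}$. Since $\tau=t^{3/4}$, repeated integration by parts in $\xi$ shows that the residue terms of (13) contribute less than any power of $1/t$. Dividing by the $L^r$ and $L^{q'}$ norms of the two functions gives

$$\mathcal N(t)\gtrsim\delta^{n\vartheta-\iota+a+k+2l+1}=\delta^s\tau^{-l-1}=t^{-E_2}.$$

If $Y=f$, this last datum is not divergence free. Replace it by $f-\nabla\phi$, where $\Delta\phi=\operatorname{div}f$ and $\phi|_{z=0}=0$. This changes neither $F$ nor $W$, so it leaves the solution unchanged for $t>0$. By scaling and the Green function $(e^{-A|z-y|}-e^{-A(z+y)})/(2A)$, we have $\|\nabla\phi\|_r\lesssim\|f\|_r$. Thus every lower bound is attained on divergence-free data.

### 6.3. The logarithm

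Consider case 2 of §5 with $n=1$ and $(r,q)=(1,6/5)$. Fix a Schwartz function $d$ with $\hat d=1$ on $|\xi|\le2$. For each dyadic $\delta\in[\tau_1^2t^{-2},t^{-1/2}]$ we have $\psi_\delta(D)d=d_0$ and $\|d_0\|_1\asymp1$. The operators $\psi_\delta(D)$ are uniformly bounded on $L^q(\mathbb R)$. The proof of (17) therefore gives

$$\|\partial_t^jX(t)\|_{L^q(\mathbb R\times I_\delta)}\gtrsim\delta^s\tau^{-\beta}=t^{1/3}.$$

The intervals $I_\delta$ are disjoint, and their number is $\asymp\log t$. Summing $q$-th powers gives $\mathcal N(t)\gtrsim t^{1/3}(\log t)^{5/6}$. The case $(r,q)=(6,\infty)$ follows by transposition, as in §5.

This completes the proof of Theorem 1. ∎

## 7. Proofs of the corollaries

**Proof of Corollary 2.** Apply Theorem 1 with $r=q=p$ and $j=0$, to $U$ with $k=0$ and to $H$ with $k\le2$. Here $\gamma=-|1/p-1/2|$, $\kappa=0$ and $s\ge\gamma$. Therefore

$$E\ge\min\{\gamma/2+3n\gamma/4,\ 2\gamma\},$$

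which gives the upper bound.

Equality holds, with $k=0$, for $U\leftarrow d$ if $p\le2$ and for $H\leftarrow f$ if $p\ge2$. The corresponding lower bounds come from §6.1. The fields $f$ used there lie in $J_p$. The functions $d_*$ have frequencies in a fixed bounded set, so their $W_p^{2-1/p}$ and $L^p$ norms are comparable. ∎

**Proof of Corollary 3.** Take $r=1$, so that $\gamma=\beta$ and $n\beta\le1$. For $H\leftarrow d$ we have $s=n/q'$ and $w>0$, and (2) gives the stated $E$. By Theorem 1, the contribution of $f$ to $H$ is $O(t^{-E-1/4})$.

The contribution of $d$ is a convolution $\mathsf k_t*d$. The $L^1\to L^q$ norm of a convolution operator is the $L^q$ norm of its kernel. Hence $\|\mathsf k_t\|_q\asymp t^{-E}$ and $\|\nabla\mathsf k_t\|_q\lesssim t^{-E-1/2}$. It follows that

$$\Big\|\mathsf k_t*d-\Big(\int d\Big)\mathsf k_t\Big\|_q\lesssim t^{-E}\int|d(x')|\min(1,|x'|t^{-1/2})\,dx'=o(t^{-E}).$$

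It remains to show that $\|\mathsf k_t-G_t\|_q=o(t^{-E})$. At $\lambda_\pm$ we have $Q/\partial_\lambda L-1/2\prec\delta^{3/2}$. With (12), this gives

$$K_\pm-\tfrac12e^{-2tA^2}\prec\delta^{1/2}e^{-c\delta^2t}.$$

By Lemma 4 and (15), the main blocks of $\mathsf k_t-G_t$ have $L^q$ norm

$$\lesssim\delta^s\big(\delta^{1/2}\tau^{-n\beta}+\tau^{-2}\big)e^{-c\delta^2t}.$$

For $0<\varepsilon<\min(1,2w)$ we have $\tau^{-2}\le\tau^{-n\beta-\varepsilon}$. So these blocks sum to $O(t^{-E-1/4}+t^{-E-3\varepsilon/4})$.

The very low frequency blocks of both kernels are $O(\delta^s)$. They sum to $O(t^{-2s})$, which is $o(t^{-E})$ by (16). The high frequencies of both kernels are exponentially small. ∎
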